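\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\Id}{\boldsymbol I}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\cu}{\mathsf Q}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Sharp Hellinger Separation Rates for Regularized Two-Sample Tests\\
over Convex Hulls and Other Infinite Families of Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
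Spectral regularized two-sample tests are minimax optimal in Hellinger distance against alternatives that are smooth with respect to a given kernel. When the kernel is only known to lie in a finite family $\KK$, the bound of Hagrass, Sriperumbudur and Li loses a factor $\log|\KK|\log\log n$ in sample size, and they leave infinite families open. We determine the loss, up to constants, for each family they propose. First, for the convex hull of $\ell$ arbitrary kernels the worst-case loss is $\ell^{1/4}$, until $\ell$ reaches an explicit power of $n$, after which it grows logarithmically. Second, for all Gaussian or all Laplace bandwidths there is no loss, in any dimension. Third, for all radial kernels on $\R^d$ the loss is $(\log n)^{1/4}$. For finite families and unknown smoothness we replace $\log|\KK|\log\log n$ by the optimal $\sqrt{\log|\KK|+\log\log n}$. The tests have level $\alpha$ at every sample size and use no held-out sample for the covariance operator.
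\end{abstract}

\section{Introduction}
Let $X_1,\dots,X_N\sim P$ and $Y_1,\dots,Y_M\sim Q$ be independent samples on a space $\mathcal X$, from which we wish to decide whether $P=Q$. Put $n=\min(N,M)$, $R=(P+Q)/2$ and $u=dP/dR-1$. We measure separation by $\norm u^2:=\norm u_{L^2(R)}^2$, which is within a factor two of the squared Hellinger distance.

The maximum mean discrepancy (MMD) test of \citet{Gretton} compares the mean embeddings of $P$ and $Q$ under a kernel $K$. Regularized tests first whiten the difference of the embeddings by a covariance operator \citep{Harchaoui,BLY}. Their minimax theory on general domains is due to \citet{HSL}. Let $\T_K$ be the centered integral operator of $K$ on $L^2(R)$, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. For $\theta>0$, $\beta>1$ and $L>0$, consider the conditions
\[
(S)\quad u=\T_K^\theta f\ \text{ with }\norm f\le L,
\qquad\qquad
(E)\quad \lambda_i\le L\,i^{-\beta}\ \text{ for all }i.
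\]
Under these conditions their test detects separations of order $n^{-4\theta\beta/(4\theta\beta+1)}$ when
\[
\theta>\theta_*:=\tfrac12-\tfrac1{4\beta},
\]
and they give a matching lower bound for $\theta\ge\frac12$.

Both conditions depend on $K$, and the kernel for which they hold is usually unknown. One therefore fixes a family $\KK$ and tests against
\begin{equation}\label{eq:class}
\PP_{\theta,\Delta}(\KK)=\bigl\{(P,Q):\ \norm u^2\ge\Delta,\ \text{and $(S)$, $(E)$ hold for some }K\in\KK\bigr\}.
\end{equation}
The \emph{minimax separation} $\Delta^*(\KK)$ is the infimum of those $\Delta$ for which some test of level $\alpha$ has power at least $1-\delta$ on \eqref{eq:class}. The most general form of the main result of \citet[Theorems 4.11 and 4.12]{HSL} states that, for finite $\KK$ and unknown $\theta,\beta$, one can detect separations of order
\begin{equation}\label{eq:old}
\max\Bigl\{\Bigl(\frac{\log|\KK|\,\log\log n}{n}\Bigr)^{\frac{4\theta\beta}{4\theta\beta+1}},\ \Bigl(\frac{\log n}{n}\Bigr)^{2\theta}\Bigr\},
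\end{equation}
with $\log|\KK|$ omitted for a single kernel. The families they propose are the Gaussian and Laplace kernels of all bandwidths, the radial kernels, and the convex combinations of base kernels. All of these are infinite, and their Section 6 poses infinite families as an open problem.

The later work on regularized tests that we know of also aggregates over finite grids \citep{MS,HS26,LY26}, and the two most recent papers retain a $\log\log n$ loss. Combinations of kernels have been studied for the unregularized MMD \citep{FUSE,CB}. That problem is different. The squared MMD is linear in the kernel, so its maximum over a convex hull is attained at a base kernel. By contrast, the class \eqref{eq:class} of a convex hull is much larger than that of its vertices. Approximating every convex combination of $\ell$ kernels within a constant factor can take exponentially many kernels, for which $\log|\KK|$ in \eqref{eq:old} is at least of order $\ell$.

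\subsection*{Contributions}
We say that a family costs a factor $a$ if its minimax separation is of order $(a/n)^{4\theta\beta/(4\theta\beta+1)}$.

\emph{(i)} The convex hull of $\ell$ kernels costs at most $\ell^{1/4}$, and this is sharp (Theorem~\ref{thm:main}). The base kernels may be arbitrarily collinear, and only the unknown combination has to satisfy $(E)$. For $\theta\ge\frac12$ we find the rate for every $\ell\le e^n$ (Theorem~\ref{thm:hull}).

\emph{(ii)} The Gaussian kernels of all bandwidths in $(0,\infty)$ cost a constant factor that does not depend on the dimension. The same holds for Laplace kernels. The radial kernels on $\R^d$ cost $(\log n)^{1/4}$ (Theorem~\ref{thm:main}). Nothing is assumed about the support or density of $R$.

\emph{(iii)} In \eqref{eq:old} we replace $\log|\KK|\log\log n$ by $\sqrt{\log|\KK|+\log\log n}$, which we prove optimal, and we remove the logarithm from the second term (Corollary~\ref{cor:decay} and Theorem~\ref{thm:adapt}). We also find the cost of unknown smoothness for the infinite families, and the dependence on $\alpha$.

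The lower bounds use the second moment method of \citet{Ingster}. The factor $\sqrt{\log\log n}$ goes back to \citet{Spokoiny} and \citet{Ingster}. It was obtained for goodness-of-fit testing with one kernel by \citet{BLY}, and \citet{HSL} anticipated it for two samples. The exponent $\frac14$ reflects the transition at sparsity $\sqrt\ell$ in sparse and group sparse detection \citep{Baraud,IL,KG}, whose priors we adapt. The tests in those papers rely on orthogonal components. Ours is a soft maximum over kernels, like the statistic of \citet{FUSE}. The main new step is to index the convex hull by the leverages of its kernels, so that adding the unknown kernel becomes a translation of the index.

\section{Definitions \& Notation}
The space $\mathcal X$ is second countable. Every kernel is continuous and positive semidefinite with $K(x,x)\le1$. We assume $N+M\le Dn$ and $\alpha,\delta\in(0,\frac14]$. Tests may be randomized.

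The operator $\T_K$ is the compression of $f\mapsto\int K(\cdot,x)f(x)\,dR(x)$ to the functions of mean zero. Let $\phi_i$ be its orthonormal eigenfunctions with $\lambda_i>0$. Put $\mathcal N_K(\lambda)=\sum_i\lambda_i/(\lambda_i+\lambda)$ and $C_\phi=\sup_i\norm{\phi_i}_{L^\infty(R)}$, which may be infinite.

For vectors, $\norm\cdot$ is the Euclidean norm, $|\cdot|$ is the $\ell_1$ norm, and $\le$ is coordinatewise. For matrices, $\norm\cdot$ and $\norm\cdot_F$ are the operator and Frobenius norms, and $\preceq$ is the semidefinite order. For $G\succeq0$ let $H(G)=G(\Id+G)^{-1}$. This map is monotone, $H(G)\preceq G$, and $\tr H(G)$ is subadditive and at most $\log\det(\Id+G)$.

Unless we say otherwise, the constants $c,C$ and those implicit in $\asymp$ depend only on $\theta,\beta,L,D,\delta$ and, for radial kernels, on $d$ and the order $r$ of Section~\ref{sec:arrays}.

A \emph{bandwidth family} is a family of kernels $\{e^{-\sigma\psi}:\sigma>0\}$ with $\psi\ge0$ and $\psi(x,x)=0$. The choices $\psi=\norm{x-y}_2^2$ and $\psi=\norm{x-y}_1$ give the Gaussian and Laplace kernels. We study three types of family.
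\begin{itemize}
\item[$(F_1)$] A union of $J$ sets, each a single kernel or a bandwidth family.
\item[$(F_2)$] The convex hull of $\ell$ kernels $K_1,\dots,K_\ell$.
\item[$(F_3)$] The radial kernels $\int e^{-\norm{x-y}^2/h^2}\,d\mu(h)$ on $\R^d$, where $\mu$ is any measure on $(0,\infty)$ of mass at most one. Here we set $\ell=1+\lfloor\log_2n\rfloor$.
\end{itemize}
The family $(F_3)$ contains the Mat\'ern and inverse multiquadric kernels of all orders and bandwidths. Define
\[
s=s(\alpha)=\begin{cases}\log(J/\alpha)&\text{for }(F_1),\\[2pt]
\log\frac1\alpha+\sqrt{\ell\log\frac1\alpha}&\text{for }(F_2),(F_3),\end{cases}
\qquad\quad
\Delta_n(s)=\Bigl(\frac{\sqrt s}{n}\Bigr)^{\frac{4\theta\beta}{4\theta\beta+1}}.
\]

\section{Minimax separation over a family of kernels}

\begin{theorem}[Minimax separation boundary]\label{thm:main}
Let $\beta>1$ and $\theta>\theta_*$. There is $c_0>0$ such that the following hold whenever $n\ge C$ and $s\le n^{c_0}$.

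(i) $\Delta^*(\KK)\le C\Delta_n(s)$ for every family of type $(F_1)$, $(F_2)$ or $(F_3)$.

(ii) $\Delta^*(\KK)\ge c\Delta_n(s)$ for a single Gaussian or Laplace kernel on $\R^d$, for the Gaussian and Laplace bandwidth families, for $(F_3)$, for some family of $J$ kernels, and for the convex hull of some $\ell$ kernels.
\end{theorem}

For $\theta\ge\frac12$ the restriction to polynomially many base kernels can be removed.

\begin{theorem}[Minimax separation boundary--convex hulls]\label{thm:hull}
Let $\beta>1$ and $\theta\ge\frac12$, fix $\alpha$, and put $\ell_n=n^{2/(2\theta\beta+1)}$. For $n\ge C$, with constants that may also depend on $\alpha$,
\begin{equation}\label{eq:hull}
\sup_{\mathcal X,K_1,\dots,K_\ell}\Delta^*\bigl(\mathrm{conv}\{K_1,\dots,K_\ell\}\bigr)\asymp
\begin{cases}
\bigl(\ell^{1/4}/n\bigr)^{\frac{4\theta\beta}{4\theta\beta+1}},&1\le\ell\le\ell_n,\\[4pt]
\bigl(\log(e\ell/\ell_n)/n\bigr)^{\frac{2\theta\beta}{2\theta\beta+1}},&\ell_n<\ell\le e^n.
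\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
(i) For fixed $\alpha$, selecting one of $\ell$ kernels costs $\sqrt{\log(e\ell)}$, while combining them costs $\ell^{1/4}$. Beyond $\ell_n$, the exponent of $n$ is the one familiar from estimation.

(ii) The lower bounds for finite families and convex hulls must be worst-case statements, since the kernels could all coincide. The other lower bounds hold for the named families themselves.
\end{remark}

\section{Regularized tests over a family of kernels}

\subsection{Test statistic}
Draw independent uniform signs $\epsilon_1,\dots,\epsilon_n$. Set $Z_i=X_i$ if $\epsilon_i=1$ and $Z_i=Y_i$ otherwise. \citet{HSL} use this device to sample from $R$; we also keep the signs. The pairs $(Z_i,\epsilon_i)$ are i.i.d., with $Z_i\sim R$ and $\E[\epsilon_i\mid Z_i]=u(Z_i)=:u_i$. Write $\bu=(u_i)_{i\le n}$ and $[K]=(K(Z_i,Z_j))_{i,j\le n}$, and define
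\[
G_{K,\lambda}=\frac{[1+K]}{n\lambda},\qquad q_H(y)=y^\top Hy-\tr H .
\]
Let $\hat\Sigma$ be the empirical second moment operator of the kernel $\tilde K=1+K$, and let $\hat\mu=n^{-1}\sum_i\epsilon_i\tilde K(\cdot,Z_i)$, which estimates half the difference of the embeddings. Then $\epsilon^\top H(G_{K,\lambda})\epsilon=n\norm{(\hat\Sigma+\lambda)^{-1/2}\hat\mu}^2$. This is a Tikhonov regularized MMD in which the mean and the covariance come from the same points.

Each test below rejects when its statistic exceeds the $(1-\alpha)$-quantile of its null distribution given $Z=(Z_i)$. That distribution is known, because $\epsilon$ is independent of $Z$ when $P=Q$. Hence each test has level $\alpha$.

\subsection{Finite families and bandwidths}
Fix $\lambda\in(0,1]$ and $k\ge1$. For a bandwidth family put $M_\sigma=\Id+[e^{-\sigma\psi}]/(n\lambda)$ for $\sigma\ge0$. The function $\log\det M_\sigma$ is continuous and bounded, and it is nondecreasing by Lemma~\ref{lem:band}. Let $\sigma_m$ be the smallest $\sigma$ at which it equals $\log\det M_0+m/200$, for those integers $m\ge0$ for which there is one. This defines a finite grid that depends on $Z$.

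For $\KK$ of type $(F_1)$, collect its single kernels and the grid kernels $e^{-\sigma_m\psi}$. Let $\hat\KK$ consist of those with $\tr H([K]/(n\lambda))\le k$. The \emph{scan test} uses the statistic $\max_{K\in\hat\KK}q_{H(G_{K,\lambda})}(\epsilon)$.

\begin{theorem}[Separation boundary--scan]\label{thm:scan}
There is an absolute constant $C$ with the following property. Let $t=\log\frac J{\alpha\delta}$. Suppose that some $K\in\KK$ satisfies $(S)$, that $k\ge C(\mathcal N_K(\lambda)+\log\frac1{\lambda\delta})$, and that
\[
\norm u^2\ge C\max\Bigl\{L^2(C\lambda)^{2\theta},\ \frac{\sqrt{kt}+t}{n}\Bigr\}.
\]
If $n\lambda\ge C\log\frac1\delta$ or $n\ge CC_\phi^2k\log\frac k\delta$, then the scan test has power at least $1-\delta$.
\end{theorem}

\begin{corollary}[Polynomial and exponential decay--scan]\label{cor:decay}
Let $\KK$ be of type $(F_1)$ and $\theta>0$. Suppose that some $K\in\KK$ satisfies $(S)$. With suitable $\lambda$ and $k$, the scan test has power at least $1-\delta$ in each of the following cases.

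(i) $K$ satisfies $(E)$ and $\norm u^2\ge C\{\Delta_n(s)+s/n+n^{-2\theta}\}$.

(ii) $\lambda_i\le Le^{-ai}$ for some $a>0$, and $\norm u^2\ge C\{(\sqrt{s\log n}+s)/n+n^{-2\theta}\}$.

\noindent If $C_\phi$ is bounded, then $n^{-2\theta}$ can be replaced by $(\log n/n)^{2\theta\beta}$ in (i) and deleted in (ii). The constants may depend on $a$ and on the bound for $C_\phi$.
\end{corollary}

For $\theta\ge\frac12$ and fixed $\alpha$, part (ii) gives the rate $\sqrt{\log n}/n$ over all bandwidths at once. This is the rate found for one known kernel by \citet[Corollary 3.4]{HSL}.

\subsection{Mixture test}
For convex hulls we average rather than maximize. An \emph{array} is a collection of symmetric $n\times n$ matrices $H_b$, $b\in\{0,1,\dots\}^\ell$, depending only on $Z$, such that for given $k\ge1$ and $\nu>0$:
\begin{itemize}
\item[$(M_1)$] $H_0=0$, and $H_b\preceq H_{b'}\preceq\Id$ and $\tr(H_{b'}-H_b)\le|b'-b|$ whenever $b\le b'$;
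\item[$(M_2)$] $\max_i(H_b)_{ii}\le\nu(1+|b|/k)$.
\end{itemize}
Let $\varphi$ be the standard normal density and $\chi(x)=xe^{-x^2/2}$. Given $\epsilon$, draw $y_1,\dots,y_n$ independently with densities $(1+\epsilon_i\chi)\varphi$; conversions of bits to Gaussians of this kind appear in \citet{MaWu}. Given $Z$, the $y_i$ are independent with densities $(1+u_i\chi)\varphi$. In particular $y\sim N(0,\Id)$ when $P=Q$. Put
\[
t=\log\tfrac1\alpha,\quad s=t+\sqrt{\ell t},\quad \bar s=\min(s,k),\quad
\eta=c_1\sqrt{\bar s/k},\quad \tau=C_1\eta^2+4\log(s/\bar s),
\]
where $c_1\le\frac18$ and $C_1\ge2$ are absolute constants fixed in Section~\ref{sec:pfmix}. The \emph{mixture test} uses the statistic
\[
F(y)=\log\sum_b\pi(b)\,e^{\eta q_{H_b}(y)},\qquad \pi(b)=(1-e^{-\tau})^\ell e^{-\tau|b|}.
\]
Define $\varrho=\sqrt{ks}$ if $s\le k$, and $\varrho=k\log(es/k)+t$ if $s>k$.

\begin{theorem}[Conditional power--mixture]\label{thm:mix}
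There are $c,C$, depending only on $\delta$, with the following property. Suppose that $\nu\bar s\le c$, that $\norm\bu^2\ge C\varrho$, and that some $b^*$ with $|b^*|\le k$ satisfies $\bu^\top H_{b^*}\bu\ge\frac12\norm\bu^2$. Then, given $Z$, the mixture test rejects with probability at least $1-\delta$.
\end{theorem}

\begin{remark}
When $s\le k$, the null mean of $F$ can be of order $\ell$, but its fluctuations are of order at most $\sqrt\ell$. The proof never evaluates this mean. It compares the means under the two hypotheses through the translation $b\mapsto b+b^*$, which changes $\log\pi$ by at most $\tau k$. This is how $\ell^{1/4}$ replaces the $\ell^{1/2}$ of a union bound.
\end{remark}

\subsection{Convex combinations and radial kernels}\label{sec:arrays}
\emph{The array for $(F_2)$.} For $w\in[0,\infty)^\ell$ let $G_w=\sum_jw_j[1+K_j]$. With $\gamma=kn\lambda/27$, define the leverage of the $j$th kernel by
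\[
b_j(w)=w_j\bigl\{\tr\bigl([1+K_j](\Id+G_w)^{-1}\bigr)+\gamma\bigr\}.
\]
Lemma~\ref{lem:hull} shows that $w\mapsto b(w)$ is a bijection of $[0,\infty)^\ell$. Write $w(b)$ for its inverse and set $H_b=H(G_{w(b)})$. Reweighting to prescribed leverages is the idea behind Lewis weights \citep{CP}.

\emph{The array for $(F_3)$.} Fix an integer $r\ge d/2+1$. Discard fewer than half of the pairs so that $n=2^{\ell-1}$. Translate the points into the positive orthant. Number them so that the points in every half-open dyadic cube have consecutive indices, by listing the children of each cube one after another.

Repeated halving of $\{1,\dots,n\}$ gives a binary tree of intervals with $\ell$ levels. For an interval $I$, let $\cu_I$ be the smallest dyadic cube containing its points, with center $z_I$ and side $h_I$. Let $\Phi_I$ be the matrix with columns
\[
\bigl(1_I(i)\,((Z_i-z_I)/h_I)^{a}\bigr)_{i\le n},
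\]
where $a$ ranges over the multi-indices of degree less than $r$. If the points of $I$ coincide, $\cu_I$ is that point, $h_I=0$, and the only column is $1_I$.

For each level $j$, list the columns of the $\Phi_I$ at that level in decreasing order of the side of the parent of $I$. Continue the list with zeros and call it $v_{j1},v_{j2},\dots$. Set
\[
\Gamma_b=\frac\ell{n\lambda}\sum_{j\le\ell}\sum_{m\le b_j}v_{jm}v_{jm}^\top,\qquad H_b=H(\Gamma_b).
\]

\begin{theorem}[Separation boundary--convex hulls and radial kernels]\label{thm:upper}
Suppose that some $K\in\KK$ satisfies $(S)$ and $(E)$. Let $\lambda\in(0,1]$, $k\ge C\lambda^{-1/\beta}$ and $\norm u^2\ge C\max\{\lambda^{2\theta},\varrho/n\}$. The mixture test has power at least $1-\delta$ in each of the following cases.

(i) $\KK$ is of type $(F_2)$ and $n\lambda\ge C\bar s$.

(ii) $\KK$ is $(F_3)$, $2r>d(\beta+1)+2$ and $n\lambda\ge C\bar s\ell^2$.
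\end{theorem}

\subsection{Adaptation}
Let $m_n=\lceil\log n\rceil^2$. Run the test for $\KK$ with $\lambda=2^{-i}$, $k=2^j$ and order $r$, for all admissible $i,j,r\in\{1,\dots,m_n\}$, each at level $\alpha/m_n^3$. The \emph{aggregated test} rejects if any of these tests does. It has level $\alpha$ and does not depend on $\theta,\beta,L$ or $\delta$.

\begin{theorem}[Separation boundary--adaptation]\label{thm:adapt}
Let $s'=s(\alpha/\log n)$.

(i) For $n\ge C$, the aggregated test satisfies the bounds of Theorem~\ref{thm:main}(i) and Corollary~\ref{cor:decay} with $s'$ in place of $s$.

(ii) Let $\theta_*<\theta_1<\theta_2$, $n\ge C$ and $s'\le n^{c_0}$, with constants depending on $\theta_1,\theta_2$ in place of $\theta$. In each case listed in Theorem~\ref{thm:main}(ii), no test of level $\alpha$ has power $1-\delta$ on $\bigcup_{\theta\in[\theta_1,\theta_2]}\PP_{\theta,c\Delta_n(s')}(\KK)$.
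\end{theorem}

For fixed $\alpha$, and in the range of Theorem~\ref{thm:main}, the optimal costs are therefore as follows.
\begin{center}
\begin{tabular}{lll}
\hline
Family & $\theta$ known & $\theta$ unknown\\ \hline
All Gaussian or Laplace bandwidths & $1$ & $(\log\log n)^{1/2}$\\
$J\ge2$ kernels & $(\log J)^{1/2}$ & $(\log J+\log\log n)^{1/2}$\\
Convex hull of $\ell$ kernels & $\ell^{1/4}$ & $(\ell\log\log n)^{1/4}+(\log\log n)^{1/2}$\\
All radial kernels on $\R^d$ & $(\log n)^{1/4}$ & $(\log n\,\log\log n)^{1/4}$\\ \hline
\end{tabular}
\end{center}

\section{Discussion}
We have found the cost of not knowing the kernel for each family proposed by \citet{HSL}. Three questions are not settled here.

(i) For $\theta\le\theta_*$ we prove upper bounds only. For $\theta_*<\theta<\frac12$, the rate for convex hulls is determined only for $\ell$ up to a small power of $n$.

(ii) The constants for radial kernels depend on $d$, unlike those for bandwidth families.

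(iii) The mixture statistic is a sum over an $\ell$-dimensional lattice, and we do not claim an efficient algorithm for it. We have not optimized constants, and the tests discard a constant fraction of the observations.

\section{Proofs}
The upper bounds in Theorems~\ref{thm:main} and \ref{thm:hull} are deduced from Corollary~\ref{cor:decay} and Theorem~\ref{thm:upper}, whose proofs do not use them. Auxiliary lemmas are in Appendix~\ref{app}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pfmain}
\emph{(i)} The condition $\theta>\theta_*$ says that $2\beta<4\theta\beta+1$. For $(F_1)$ and small $c_0$, the term $\Delta_n(s)$ therefore dominates in Corollary~\ref{cor:decay}(i). For $(F_2)$ and $(F_3)$ take $\lambda=\Delta_n(s)^{1/(2\theta)}$ and $k=C\lambda^{-1/\beta}$. If $c_0$ is small, both $k$ and $n\lambda$ exceed $n^{2c_0}$. Then $\varrho=\sqrt{ks}\asymp n\Delta_n(s)$, and Theorem~\ref{thm:upper} applies.

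\emph{(ii) Step 1: the prior.} Let $(e_{ji})$, $j\le\ell_0$, be orthonormal functions of mean zero in $L^2(R)$. Fix positive integers $p\le\ell_0$ and $m$, and put $k=pm$ and $B=\lfloor\ell_0/p\rfloor$. Form $S\subset\{1,\dots,\ell_0\}$ by choosing one element uniformly from each of $p$ disjoint blocks of size $B$. With independent uniform signs $\sigma_{ji}$, let
\[
u=\sqrt{\Delta/k}\ \sum_{j\in S}\sum_{m\le i<2m}\sigma_{ji}e_{ji},\qquad P=(1+u)R,\quad Q=(1-u)R.
\]
Then $\norm u^2=\Delta$, and we will ensure $|u|\le1$. Let $\LL$ be the likelihood ratio of this mixture to the null $P=Q=R$. Put $\rho=(N+M)\Delta$, and let $u'$ be an independent copy of $u$. Under the null,
\begin{equation}\label{eq:second}
\E\LL^2=\E(1+\langle u,u'\rangle)^{N+M}\le\E e^{(N+M)\langle u,u'\rangle}
=\Bigl(1+\frac{\cosh^m(\rho/k)-1}{B}\Bigr)^p .
\end{equation}
A test of level $\alpha$ has average power at most $(\alpha\E\LL^2)^{1/2}$. Since $\alpha^{1/4}<\frac34\le1-\delta$, it suffices to show that $\E\LL^2\le\alpha^{-1/2}$ and that the prior is supported on \eqref{eq:class}.

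\emph{Step 2: two constructions.} We construct $R$, $(e_{ji})$ and, for each $S$, a kernel $K_S$ satisfying $(E)$, such that
\begin{equation}\label{eq:member}
\norm{\T_{K_S}^{-\theta}u}^2\le C\Delta k^{2\theta\beta},\qquad \norm u_\infty^2\le C\Delta p\,k^{\beta-1}.
\end{equation}

For finite families and convex hulls, let $\mathcal X=\{1,2,\dots\}\times\{\pm1\}^{\ell_0}$. Under $R$, the first coordinate has probabilities $\pi_i\propto i^{-\beta}$, and the second is independent and uniform. Put
\[
K_j\bigl((i,\xi),(i',\xi')\bigr)=\min(1,L)\,p^{1-\beta}1\{i=i'\}\xi_j\xi'_j,\qquad
e_{ji}(i',\xi)=\pi_i^{-1/2}1\{i'=i\}\xi_j,
\]
and $K_S=p^{-1}\sum_{j\in S}K_j$. The nonzero eigenvalues of $\T_{K_S}$ are $\min(1,L)p^{-\beta}\pi_i$, with eigenfunctions $e_{ji}$, $j\in S$. This gives $(E)$ and the first bound in \eqref{eq:member}. The second follows from $\norm u_\infty^2\le\Delta p^2/(k\pi_{2m})$.

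For $(F_3)$, suppose $n^{c_2}\le m\le n/2$ for a constant $c_2>0$, and let $\ell_0=\lfloor c_3\log n\rfloor$ with $c_3$ small. We place $\ell_0$ clusters on a line. Cluster $j$ starts at the point $j$ and consists of atoms with spacing $\varepsilon^j$. For each integer $i\in[n^{c_2},n]$ it has two atoms $x_{ji}^\pm$, each of mass $\pi_{ji}=c_42^j(pi)^{-\beta}$. The total mass of the clusters is at most $C2^{\ell_0}n^{-c_2(\beta-1)}\le n^{-c}$. Put the remaining mass at the origin. With $S^+=S\cup\{\ell_0\}$, let
\[
e_{ji}=\frac{1_{x_{ji}^+}-1_{x_{ji}^-}}{\sqrt{2\pi_{ji}}},\qquad
K_S(x,y)=\sum_{j\in S^+}2^{-j}\exp\bigl(-\norm{x-y}^2/\varepsilon^{2j+1}\bigr).
\]
As $\varepsilon\to0$, the kernel matrix on the atoms tends to a positive definite block diagonal matrix. Its block for cluster $j$ is $a_j\Id$ plus a nonnegative constant matrix, where $a_j=\sum_{j'\in S^+,\,j'\ge j}2^{-j'}$. For $j\in S$, the function $e_{ji}$ is an eigenfunction of the limiting $\T_{K_S}$, with eigenvalue $a_j\pi_{ji}\ge c_4(pi)^{-\beta}$. This gives \eqref{eq:member} in the limit.

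To check $(E)$, let $g(j)$ be the distance from $j$ to the least element of $S^+$ that is at least $j$. Then $a_j\pi_{ji}\le2c_42^{-g(j)}(pi)^{-\beta}$ and $\sum_j2^{-g(j)/\beta}\le Cp$. So at most $C(c_4/x)^{1/\beta}$ of the numbers $a_j\pi_{ji}$ exceed any $x>0$. The constant blocks and the origin have total rank at most $\ell_0+1$, and centering does not increase eigenvalues. Hence $\lambda_{i+\ell_0+1}\le Cc_4i^{-\beta}$. Moreover
\[
\lambda_1\le\tr\T_{K_S}\le(R\times R)\{x\ne y\}\le2n^{-c}.
\]
For small $c_4$ and large $n$, these bounds give $(E)$ with $L/2$ in place of $L$.

The limiting operator is invertible on the finite-dimensional space of mean zero functions. By continuity, one small $\varepsilon$ gives $(E)$ and \eqref{eq:member} for all $S$, all $m$ and all signs, uniformly for $\theta$ in a compact set.

For Gaussian and Laplace kernels use the same construction with $\ell_0=p=1$, and let the bandwidth tend to zero, so that the kernel matrix tends to $\Id$. For a single kernel, dilate the line instead.

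\emph{Step 3: the parameters.} Let $t=\log(1/\alpha)$. Take $\ell_0=J$ for finite families and $\ell_0=\ell$ for convex hulls. Take $p=1$ for $(F_1)$, and also for $(F_2)$ and $(F_3)$ when $\ell_0<t$. In these cases $\log(\ell_0/\alpha)\ge cs$. We use the inequality
\begin{equation}\label{eq:elem}
1+\bigl(\sqrt{B/\alpha}-1\bigr)/B\le\alpha^{-1/2}\qquad(B\ge1,\ \alpha\le\tfrac14),
\end{equation}
which is equivalent to $(\sqrt B-1)(\sqrt B(\alpha^{-1/2}-1)-1)\ge0$. As $\cosh x\le e^{x^2/2}$, it shows that $\E\LL^2\le\alpha^{-1/2}$ when $\rho^2\le k\log(\ell_0/\alpha)$.

In the remaining cases take $p=\lceil\sqrt{\ell_0t}\rceil\asymp s$. Then $p/B\le2p^2/\ell_0\le8t$, so \eqref{eq:second} gives $\log\E\LL^2\le8t(e^{\rho^2/(2kp)}-1)$. Thus in every case $\rho^2\le cks$ implies $\E\LL^2\le\alpha^{-1/2}$.

Finally, let $m$ be a power of two with $k\asymp(n/\sqrt s)^{2/(4\theta\beta+1)}$. Then $\Delta_n(s)\asymp k^{-2\theta\beta}\asymp\sqrt{ks}/n$. For small $c_0$ and $c_2$ we have $p\le\sqrt k$ and $n^{c_2}\le m\le n/2$. Take $\Delta=c\Delta_n(s)$ with $c$ small. Since $2\theta\beta>\beta-\frac12$, the bounds \eqref{eq:member} give $(S)$ and $|u|\le1$. \qed

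\subsection{Proof of Theorem~\ref{thm:hull}}
Let $\Delta_0$ be the right side of \eqref{eq:hull}, and put $k_0=\Delta_0^{-1/(2\theta\beta)}$. If $\ell\le\ell_n$, then $k_0\ge\sqrt\ell$ and $n\Delta_0=\sqrt{k_0}\,\ell^{1/4}$. If $\ell>\ell_n$, put $z=\log(e\ell/\ell_n)$. Then
\[
1\le k_0\le\sqrt{\ell_n},\qquad n\Delta_0=k_0z,\qquad \log(e\ell/k_0^2)\le z+2\log z.
\]

For the upper bound take $k=Ck_0$. As $s\asymp\sqrt\ell$, in both cases $\bar s\le\varrho\le Cn\Delta_0$. Define $\lambda$ by $\lambda^{2\theta}=C'\Delta_0$ with $C'$ large. We may assume $\lambda\le1$, since the class \eqref{eq:class} is empty for $\Delta>1$. Since $\theta\ge\frac12$, we have $n\lambda\ge C'n\Delta_0$, so Theorem~\ref{thm:upper}(i) applies.

For the lower bound use the first construction of Section~\ref{sec:pfmain} with $\ell_0=\ell$ and $\Delta=c\Delta_0$. If $\ell\le\ell_n$, take $p=\lfloor\sqrt\ell\rfloor$ and $m=\lceil k_0/p\rceil$. Then $p\le B$, and \eqref{eq:second} gives $\log\E\LL^2\le e^{Cc^2}-1$. If $\ell>\ell_n$, take $p=\lceil k_0\rceil$ and $m=1$. Since $\cosh(az)-1\le a^2e^z$ for $0\le a\le1$,
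\[
\log\E\LL^2\le\frac{2p^2}{\ell}\bigl(\cosh(Dcz)-1\bigr)\le8e^{1-z}(Dc)^2e^z=8e(Dc)^2 .
\]
In both cases $\E\LL^2\le\alpha^{-1/2}$ for small $c$. Also $p\le pm\asymp k_0$ and $2\theta\ge1$, so \eqref{eq:member} gives $(S)$ and $|u|\le1$. \qed

\subsection{Proof of Theorem~\ref{thm:scan}}
\emph{The critical value.} Fix $Z$ and let $\epsilon$ be uniform. Consider one bandwidth family, and write $H_m=\Id-M_{\sigma_m}^{-1}$ for its grid kernels in $\hat\KK$. We have $\norm{H_m}_F^2\le k$. By Lemma~\ref{lem:band}(i), there are numbers $V_m\in[0,3k]$ with $\norm{H_m-H_{m'}}_F^2\le2|V_m-V_{m'}|$.

For $j\ge j_0=\lceil t\rceil$, divide $[0,3k]$ into $2^j$ equal intervals, and choose a representative index in each interval that contains some $V_m$. By Lemma~\ref{lem:hw}, a representative at level $j_0$ has $q_{H_m}(\epsilon)\le C(\sqrt{kt}+t)$, except with probability $e^{-3j_0}$. For $j>j_0$, the matrices of a representative and of its parent differ by at most $C\sqrt{k2^{-j}}$ in Frobenius norm. So the corresponding increment of $q$ is at most $Cj\sqrt{k2^{-j}}$, except with probability $e^{-3j}$. Summing over $j$ gives $\max_mq_{H_m}(\epsilon)\le C(\sqrt{kt}+t)$, except with probability $\sum_{j\ge j_0}2^je^{-3j}\le e^{-t}/2$.

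Adding the constant kernel changes $H_m$ by a matrix of rank and norm at most one. The number of retained grid points is at most $Ck^2$, because
\[
\log\det M_{\sigma_m}\le\bigl(1+\log(1+1/\lambda)\bigr)\tr H_m\le Ck^2 .
\]
By Lemma~\ref{lem:hw}, the rank one terms add at most $C(t+\log k)$, except with probability $e^{-t}/2$. The same bounds hold for a single kernel. A union bound over the $J$ sets shows that the critical value is at most $C(\sqrt{kt}+t)$.

\emph{Power.} Work on the event of Lemma~\ref{lem:sample}(i) with $\varepsilon=\frac1{16}$. If $K=e^{-\sigma\psi}$ comes from a bandwidth family, let $K'$ be the grid kernel with the largest $\sigma_m\le\sigma$. Otherwise let $K'=K$. By Lemma~\ref{lem:band}, $K'\in\hat\KK$, and $A=(\Id+G_{K',\lambda})^{-1}$ is within a factor two of $(\Id+G_{K,\lambda})^{-1}$ in the semidefinite order. Hence
\[
\E\bigl[q_{\Id-A}(\epsilon)\mid Z\bigr]=\sum_iA_{ii}u_i^2-\bu^\top A\bu\ge\bigl(\tfrac14-\tfrac18\bigr)\norm\bu^2 .
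\]
By Lemma~\ref{lem:hw}, with conditional probability at least $1-\delta/2$ the statistic is at least $\norm\bu^2/8-C(\sqrt{(k+\norm\bu^2)t}+t)$. This exceeds the critical value, since $\norm\bu^2\ge n\norm u^2/2$. \qed

\subsection{Proof of Corollary~\ref{cor:decay}}
In (i), $\mathcal N_K(\lambda)\le C\lambda^{-1/\beta}$. Apply Theorem~\ref{thm:scan} with $k=C\lambda^{-1/\beta}$ and $\lambda=\max\{\Delta_n(s)^{1/(2\theta)},C'/n\}$. If $C_\phi$ is bounded, replace $C'/n$ by $C'(\log n/n)^\beta$.

In (ii), $\mathcal N_K(\lambda)\le C\log(e/\lambda)$. Take $k=C\log n$ and $\lambda=C'/n$, or $\lambda=n^{-1/(2\theta)}$ if $C_\phi$ is bounded. If $\lambda>1$ or $n$ is bounded, the claims are vacuous for large $C$, because $\norm u\le1$. \qed

\subsection{Proof of Theorem~\ref{thm:mix}}\label{sec:pfmix}
Fix $Z$. Constants in Steps 1 to 4 are absolute. Write $q_b=q_{H_b}$, $\rho=\norm\bu^2$, $\Lambda=\ell\bar s^2/s^2$ and $p(b\mid y)=\pi(b)e^{\eta q_b(y)-F(y)}$. Then $\Lambda t\le\bar s^2$ and $e^{\tau/2}-1\ge\eta^2(s/\bar s)^2$. Consequently
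\begin{equation}\label{eq:prior}
\log\sum_b\pi(b)e^{z|b|}\le\frac{\ell z}{e^{\tau/2}-1}\le\frac{z\Lambda}{\eta^2}\qquad(0\le z\le\tau/2).
\end{equation}
The function $F$ is smooth, even and convex, with $\nabla F(y)=2\eta\sum_bp(b\mid y)H_by$.

\emph{Step 1: coupling.} For $|a|\le1$, let $T(a,\cdot)$ be the increasing map that sends the density $\varphi$ to $(1+a\chi)\varphi$. We have $\chi\varphi=-(\omega\varphi)'$ with $\omega(x)=\frac12e^{-x^2/2}$. Differentiating the identity between distribution functions gives
\[
\partial_aT=\frac{\omega(T)}{1+a\chi(T)},\qquad T(0,x)=x .
\]
As $|\chi|\le e^{-1/2}$, the right side is bounded and has bounded first derivatives in $(a,T)$. Hence $\partial_a^2T$ is bounded, and so is $\partial_xT$ by Gronwall's inequality. By symmetry, $T(a,-x)=-T(-a,x)$.

We realize $y_i=T(u_i,g_i)$ with $g\sim N(0,\Id)$, and put $v(g)=y-g$. Since $\int x\chi\varphi=2^{-3/2}$,
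\begin{equation}\label{eq:v}
\E v=2^{-3/2}\bu,\qquad |v_i(g)-v_i(-g)|=|T(u_i,g_i)+T(-u_i,g_i)-2g_i|\le Cu_i^2 .
\end{equation}

\emph{Step 2: concentration.} The $y_i$ have densities at most $2\varphi$, and $\E y_i^2=1$. Also $\norm{H_b}_F^2\le\tr H_b\le|b|$. If $c_1$ is small, Lemma~\ref{lem:hw} gives $\E e^{zq_b(y)}\le e^{C\eta\rho+C\eta^2|b|}$ for $|z|\le2\eta$. Let
\[
F_2(y)=\log\sum_b\pi(b)\exp\bigl\{\eta q_b(y)+\eta^2(y^\top H_by+|b|)\bigr\}.
\]
We have $y^\top H_by\le q_b(y)+|b|$ and, by Jensen's inequality, $e^{-F}\le\sum_b\pi(b)e^{-\eta q_b}$. If $C_1$ is large, \eqref{eq:prior} therefore bounds both $\E e^{F_2}$ and $\E e^{-F}$ by $e^{C(\Lambda+\eta\rho)}$. The Cauchy--Schwarz and Jensen inequalities give
\begin{equation}\label{eq:F2}
\E e^{(F_2-F)/2}\le e^{C(\Lambda+\eta\rho)},\qquad
F_2-F\ge\eta^2\sum_bp(b\mid y)(y^\top H_by+|b|)\ge\tfrac14\norm{\nabla F}^2 .
\end{equation}
The Gaussian inequality of \citet{Pisier} states that $\E e^{z(f(g)-\E f(g))}\le\E e^{\pi^2z^2\norm{\nabla f(g)}^2/8}$ for smooth $f$. Apply it to $f(g)=F(y(g))$, for which $\norm{\nabla f}\le C\norm{\nabla F}$. By \eqref{eq:F2} and Jensen's inequality, the right side is at most $e^{Cz^2(\Lambda+\eta\rho)}$ for $|z|\le c$. Thus, with probability at least $1-2e^{-x}$,
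\begin{equation}\label{eq:conc}
|F(y)-\E F(y)|\le C\bigl(\sqrt{(\Lambda+\eta\rho)x}+x\bigr).
\end{equation}
All of this also holds for $g$, with $\rho=0$.

\emph{Step 3: two replicas under the null.} Given $g$, draw $b$ and $b'$ independently from $p(\cdot\mid g)$. By \eqref{eq:F2}, $\E|b|\le C\Lambda/\eta^2\le Ck\bar s$. Given $(b,b')$, the vector $g$ has density proportional to $e^{-U}$, where
\[
U(g)=\tfrac12\norm g^2-\eta g^\top(H_b+H_{b'})g+2F(g).
\]
This function is even and $\nabla^2U\succeq\frac12\Id$. By the inequality of \citet{BL}, a density $e^{-U}$ with $\nabla^2U\succeq a\Id$ has covariance at most $\Id/a$. Hence
\begin{equation}\label{eq:BL}
\E[gg^\top\mid b,b']\preceq2\Id .
\end{equation}
Put $D_b=H_{b+b^*}-H_b$, so that $D_b\succeq0$ and $\tr D_b\le k$. Gaussian integration by parts and \eqref{eq:BL} give
\begin{equation}\label{eq:stein}
\E q_{D_b}(g)=\sum_b\E\bigl[(D_bg)^\top\nabla_gp(b\mid g)\bigr]
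=2\eta\,\E\bigl[g^\top D_b(H_b-H_{b'})g\bigr]\ge-4\eta k .
\end{equation}

\emph{Step 4: comparison of the means.} In $F(y)$ keep only the indices of the form $b+b^*$. Since $\pi(b+b^*)\ge e^{-\tau k}\pi(b)$, Jensen's inequality gives
\[
F(y)-F(g)\ge-\tau k+\eta\sum_bp(b\mid g)\bigl\{q_{b+b^*}(y)-q_b(g)\bigr\}.
\]
The expression in braces equals $v^\top H_{b+b^*}v+2v^\top H_{b+b^*}g+q_{D_b}(g)$. By monotonicity and \eqref{eq:v}, the first term has mean at least
\[
\E v^\top H_{b^*}v\ge(\E v)^\top H_{b^*}\E v\ge\rho/16 .
\]
The law of $(g,b)$ is invariant under $g\mapsto-g$. So the second term has mean $\E(v(g)-v(-g))^\top H_{b+b^*}g$. By \eqref{eq:v}, \eqref{eq:BL} and $(M_2)$, its absolute value is at most
\[
C\sum_iu_i^2\bigl(\E(H_{b+b^*})_{ii}\bigr)^{1/2}\le C\rho\sqrt{\nu(2+\E|b|/k)}\le C\rho\sqrt{\nu\bar s}\le\rho/32 .
\]
The third term is bounded by \eqref{eq:stein}. As $\tau\ge2\eta^2$, we conclude that
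\[
\E F(y)-\E F(g)\ge\eta\rho/32-3\tau k .
\]

\emph{Step 5: conclusion.} By \eqref{eq:conc}, the critical value is at most $\E F(g)+C(\bar s+t)$. Also $F(y)\ge\E F(y)-C(\bar s+\sqrt{\eta\rho}+1)$ with probability at least $1-\delta$. Since $\tau k=C_1c_1^2\bar s+4k\log(s/\bar s)$, the test rejects on this event if
\[
\eta\rho\ge C\bigl\{\bar s+k\log(s/\bar s)+t\bigr\}.
\]
This follows from $\rho\ge C\varrho$, both when $s\le k$ and when $s>k$. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}
Put $G=G_{K,\lambda}$. Work on the event of Lemma~\ref{lem:sample}(i), with a small constant $\varepsilon\le\frac1{16}$.

In case (i), Lemma~\ref{lem:sample}(ii) and Markov's inequality give $\log\det(\Id+G)\le k/27$ with probability at least $1-\delta/4$. Lemma~\ref{lem:hull} then supplies $b^*$, and $\nu=54/(n\lambda)$.

In case (ii), a rank one update increases $\tr H$ by at most one, which gives $(M_1)$. The entries of the $v_{jm}$ are bounded by one, and at each level a point lies in the support of at most $C$ columns. So $(M_2)$ holds with $\nu=C\ell^2/(n\lambda)$. Take $b^*$ from Lemma~\ref{lem:radial}. Then $\bu^\top(\Id-H_{b^*})\bu\le C\varepsilon\norm\bu^2\le\frac12\norm\bu^2$. By Lemma~\ref{lem:sample}(ii),
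\[
\E|b^*|\le C\lambda^{-1/\beta}\sum_{i\ge0}2^{id-(2r-d-2)i/\beta}\le C\lambda^{-1/\beta}.
\]
Hence $|b^*|\le k$ with probability at least $1-\delta/4$.

In both cases, Theorem~\ref{thm:mix} with $\delta/4$ in place of $\delta$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:adapt}}
(i) We have $s(\alpha/m_n^3)\asymp s'$. In the proofs of Theorem~\ref{thm:main}(i) and Corollary~\ref{cor:decay}, the values $1/\lambda$ and $k$ are at most polynomial in $n$, and $r$ is fixed. Rounding $\lambda$ and $k$ up to powers of two changes only constants. For large $n$ the grid therefore contains a test with the required power.

(ii) Run Section~\ref{sec:pfmain} with $\alpha/B'$ in place of $\alpha$, where $B'=\lfloor c\log n\rfloor$, so that $s(\alpha/B')\asymp s'$. The measure $R$ and the base kernels can be chosen independently of $\theta\in[\theta_1,\theta_2]$. If $c$ is small, there are $B'$ values of $\theta$ for which the powers of two $m$ are distinct. The corresponding priors live on orthogonal subspaces of $L^2(R)$. So their likelihood ratios satisfy $\E\LL_a\LL_{a'}=1$ for $a\ne a'$, while $\E\LL_a^2\le\sqrt{B'/\alpha}$. By \eqref{eq:elem}, their average has second moment at most $\alpha^{-1/2}$. \qed

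\appendix
\section{Technical results}\label{app}

\begin{lemma}\label{lem:hw}
Let $y$ have independent coordinates with $\E y_i^2=1$ and sub-Gaussian norms bounded by an absolute constant. Let $m=\E y$, let $H$ be symmetric, and put $V=\norm H_F^2+\norm{Hm}^2$. Then $\E q_H(y)=m^\top Hm-\sum_iH_{ii}m_i^2$ and, with absolute constants,
\[
\log\E e^{z(q_H(y)-\E q_H(y))}\le Cz^2V\qquad\text{for }|z|\le c/\norm H .
\]
Hence a deviation of $C(\sqrt{Vx}+\norm Hx)$ in a given direction has probability at most $e^{-x}$.
\end{lemma}
\begin{proof}
Write $y=m+\zeta$. For $\zeta^\top H\zeta$ the bound is the Hanson--Wright inequality \citep{RV}. The term $2m^\top H\zeta$ is sub-Gaussian with parameter $C\norm{Hm}$. Combine the two by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $\lambda\in(0,1]$, $G=G_{K,\lambda}$, $k_1=1+\mathcal N_K(\lambda)$ and $x=\log(1/\delta)$.

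(i) For each $\varepsilon>0$ there is $C$, depending only on $\varepsilon$, with the following property. Suppose that $(S)$ holds, that $\norm u^2\ge C\max\{L^2(C\lambda)^{2\theta},x/n\}$, and that $n\lambda\ge Cx$ or $n\ge CC_\phi^2k_1\log(k_1/\delta)$. Then, with probability at least $1-\delta/2$,
\[
\norm\bu^2\ge\tfrac n2\norm u^2,\quad \bu^\top(\Id+G)^{-1}\bu\le\varepsilon\norm\bu^2,\quad
\tr H(G)\le6k_1+3x,\quad \max_iH(G)_{ii}\le\tfrac12 .
\]

(ii) Under $(E)$, $\E\log\det(\Id+zG)\le C(z/\lambda)^{1/\beta}$ for all $z>0$.
\end{lemma}
\begin{proof}
Let $\tilde K_z=\tilde K(\cdot,z)$ and $\Sigma=\E\hat\Sigma$, with eigenvalues $\mu_i$. These are also the eigenvalues of the integral operator of $\tilde K$, whose compression to the mean zero functions is $\T_K$. So $1\le\mu_1\le2$ and $\mu_{i+1}\le\lambda_i$. By concavity of $\log\det$,
\[
\E\log\det(\Id+zG)=\E\log\det(\Id+z\hat\Sigma/\lambda)\le\sum_i\log(1+z\mu_i/\lambda).
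\]
Comparison with an integral proves (ii).

For (i), let $\kappa=\operatorname{ess\,sup}_z\norm{(\Sigma+\lambda)^{-1/2}\tilde K_z}^2$. Equivalently, $\kappa$ is the least constant such that $\norm g_{L^\infty(R)}^2\le\kappa(\norm g^2+\lambda\norm g_{\tilde K}^2)$ on the reproducing kernel Hilbert space of $\tilde K$. Clearly $\kappa\le2/\lambda$. Every such $g$ equals $c_0+\sum_ic_i\phi_i$ in $L^2(R)$, with $\sum_ic_i^2/\lambda_i\le\norm g_{\tilde K}^2$. So also $\kappa\le C_\phi^2k_1$, by the Cauchy--Schwarz inequality. Under either hypothesis, $\kappa x\le2n/C$.

We bound four failure probabilities by $\delta/8$ each. The first assertion is Chernoff's bound, since $0\le u_i^2\le1$. For the next two we use that independent variables $W_i\in[0,a]$ satisfy
\begin{equation}\label{eq:chern}
\textstyle\sum_iW_i\le2\,\E\sum_iW_i+3ax
\end{equation}
except with probability $e^{-3x}\le\delta/8$.

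Let $g$ be the projection of $u$ on the $\phi_i$ with $\lambda_i\ge B\lambda$, where $2\le B\le C$. Then $\norm{u-g}^2\le L^2(B\lambda)^{2\theta}\le\norm u^2/C$. Also $g=g_0-\int g_0\,dR$ with $\norm{g_0}_K^2\le\norm u^2/(B\lambda)$. Thus $\lambda\norm g_{\tilde K}^2\le2\norm u^2/B$ and $\norm g_{L^\infty(R)}^2\le2\kappa\norm u^2$. The variational formula for ridge regression and \eqref{eq:chern} give
\[
\bu^\top(\Id+G)^{-1}\bu\le\sum_i(u-g)^2(Z_i)+n\lambda\norm g_{\tilde K}^2
\le n\norm u^2\Bigl(\frac2C+\frac2B\Bigr)+3x(2+4\kappa\norm u^2).
\]
This is at most $\varepsilon n\norm u^2/2$ when $B$ and $C$ are large.

Let $\Pi$ project on the eigenvectors of $\Sigma$ with $\mu_i>\lambda$. Splitting $\tilde K_z$ along $\Pi$ splits $G$ into two positive semidefinite parts. The first has rank at most $2k_1$. The second has trace $\sum_i\norm{(\Id-\Pi)\tilde K_{Z_i}}^2/(n\lambda)$, whose mean is at most $2k_1$ and whose terms are at most $2\kappa/n\le1$. Subadditivity and \eqref{eq:chern} give the third assertion.

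If $n\lambda\ge4$, the fourth follows from $H(G)\preceq G$. Otherwise we use the operator Bernstein inequality with intrinsic dimension \citep{Tropp,Minsker} in the following form. If $v_i$ are i.i.d.\ vectors with $\norm{v_i}^2\le\kappa$, and $V=\E v_i\otimes v_i$ has norm in $[\frac12,1]$, then $\norm{n^{-1}\sum_iv_i\otimes v_i-V}\le\frac12$ except with probability $C'(\tr V)e^{-c'n/\kappa}$, for absolute constants $c',C'$. Take $v_i=(\Sigma+\lambda)^{-1/2}\tilde K_{Z_i}$, so that $\tr V\le k_1$. We get $\hat\Sigma+\lambda\succeq\frac12(\Sigma+\lambda)$ except with probability $\delta/8$. Then $H(G)_{ii}=n^{-1}\norm{(\hat\Sigma+\lambda)^{-1/2}\tilde K_{Z_i}}^2\le2\kappa/n\le\frac12$.
\end{proof}

\begin{lemma}\label{lem:band}
For a bandwidth family, put $H_\sigma=\Id-M_\sigma^{-1}$ and $V(\sigma)=\tr(3H_\sigma-H_\sigma^2)$. Let $0\le\sigma\le\sigma'$.

(i) $\tr H_\sigma\le\tr H_{\sigma'}$ and $\norm{H_{\sigma'}-H_\sigma}_F^2\le2(V(\sigma')-V(\sigma))$.

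(ii) The increment $\log\det M_{\sigma'}-\log\det M_\sigma$ is nonnegative. If it is at most $1/200$, then $\frac12M_\sigma\preceq M_{\sigma'}\preceq2M_\sigma$.
\end{lemma}
\begin{proof}
By Schoenberg's theorem there is a centered Gaussian vector $\omega$ with $\E(\omega_i-\omega_j)^2=\psi(Z_i,Z_j)$. Let $U_a$ be the diagonal unitary matrix with entries $\exp(\mathrm i\sqrt{2a}\,\omega_j)$. For every matrix $A$, the mean $\E U_aAU_a^*$ is the entrywise product of $A$ and $[e^{-a\psi}]$. In particular $M_{\sigma+a}=\E U_aM_\sigma U_a^*$. Put $a=\sigma'-\sigma$.

(i) Write $H=H_\sigma$, $H'=H_{\sigma'}$ and $\bar H=\E U_aHU_a^*$. Operator convexity of the inverse gives $0\preceq\bar H\preceq H'\preceq\Id$. Since $\tr\bar H=\tr H$, we have $z:=\tr(H'-H)=\tr(H'-\bar H)\ge0$. It follows that $\norm{H'-\bar H}_F^2\le z$ and $\norm{H'}_F^2-\norm{\bar H}_F^2\le2z$. Entrywise, $(1-e^{-a\psi})^2\le1-e^{-2a\psi}$. Hence
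\[
\norm{H-\bar H}_F^2\le\norm H_F^2-\norm{\bar H}_F^2\le\norm H_F^2-\norm{H'}_F^2+2z .
\]
The claim follows from $\norm{H'-H}_F^2\le2\norm{H'-\bar H}_F^2+2\norm{\bar H-H}_F^2$.

(ii) Monotonicity follows from concavity of $\log\det$. For $a'\in\{a/2,a\}$, the matrix
\[
A=M_{\sigma+a'}^{-1/2}U_{a'}M_\sigma U_{a'}^*M_{\sigma+a'}^{-1/2}
\]
has mean $\Id$, and $\E\tr(A-\Id-\log A)=\log\det M_{\sigma+a'}-\log\det M_\sigma\le1/200$. Since $x-1-\log x>1/50$ outside $[2^{-1/3},2^{1/3}]$, the spectrum of $A$ lies in this interval with probability at least $\frac34$.

Let $U',U''$ be independent copies of $U_{a/2}$, so that $U=U'^*U''$ has the law of $U_a$. With positive probability, all three of $U'$, $U''$ and $U$ have the above property. The first two show that $UM_\sigma U^*$ is within a factor $2^{2/3}$ of $M_\sigma$. The third shows that it is within a factor $2^{1/3}$ of $M_{\sigma'}$.
\end{proof}

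\begin{lemma}\label{lem:hull}
(i) The map $w\mapsto b(w)$ is a bijection of $[0,\infty)^\ell$ with a nondecreasing inverse. The array for $(F_2)$ satisfies $(M_1)$ and $(M_2)$ with $\nu=54/(n\lambda)$.

(ii) Let $K$ be in the convex hull and $G=G_{K,\lambda}$. If $\log\det(\Id+G)\le k/27$ and $\bu^\top(\Id+G)^{-1}\bu\le\norm\bu^2/16$, then some integer vector $b^*\ge0$ satisfies $|b^*|\le k$ and $\bu^\top H_{b^*}\bu\ge\frac12\norm\bu^2$.
\end{lemma}
\begin{proof}
(i) Given $b$, set $w_j=0$ where $b_j=0$. Over the other coordinates, minimize $\log\det(\Id+G_w)+\gamma|w|-\sum_jb_j\log w_j$. The minimum is attained in the interior, and its first order condition is $b(w)=b$.

Suppose that $b(w)\le b(w')$ and that $S=\{j:w_j>w'_j\}$ is nonempty. Write $G_w=A+B$ and $G_{w'}=A'+B'$, where $A$ and $A'$ collect the indices in $S$. Then $A\succeq A'$ and $B\preceq B'$. The quantity
\[
\tr A(\Id+A+B)^{-1}=n-\tr(\Id+B)(\Id+A+B)^{-1}
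\]
decreases in $B$, by the left side, and increases in $A$, by the right side. As $\gamma>0$, we get $\sum_Sb_j(w)>\sum_Sb_j(w')$, a contradiction. So $w\le w'$, which also proves injectivity.

Finally, $|b|=\tr H_b+\gamma|w(b)|$. With monotonicity this gives $(M_1)$, and $(H_b)_{ii}\le2|w(b)|\le2|b|/\gamma$ gives $(M_2)$.

(ii) Before rounding the leverages up, we reduce the number of kernels in use. We do so greedily, in the spirit of \citet{BSS}. Put $k_0=k/27$ and $\rho=\norm\bu^2$. We have $G=G_w$ with $\gamma|w|=k_0$, so $|b(w)|\le2k_0$. For $w_j>0$ let $B_j=w_j[1+K_j]/b_j(w)$, so that $G=\sum_jb_j(w)B_j$.

Start from $A=\Id$. While $\bu^\top A^{-1}\bu>\rho/2$, add one of the $B_j$ to $A$, as follows. If some $j$ has $\tr(A^{-1}B_j)\ge7$, add that $B_j$. This increases $\log\det A$ by at least $\log8>2$. Otherwise put $x=A^{-1}\bu$. The Cauchy--Schwarz inequality gives
\[
\rho^2/4<(\bu^\top x)^2\le(\rho/16)\,x^\top(\Id+G)x .
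\]
Since $\norm x^2\le\rho$, we get $x^\top Gx>3\rho$. So some $j$ has $x^\top B_jx\ge3\rho/(2k_0)$, and we add that $B_j$. As $A^{-1}-(A+B_j)^{-1}\succeq A^{-1}B_jA^{-1}/8$, this lowers $\bu^\top A^{-1}\bu$ by at least $3\rho/(16k_0)$.

After $m_1$ steps of the first kind and $m_2$ of the second, we thus have $m_2\le6k_0$. Write $A=\Id+G_{w'}$, where each step adds $w_j/b_j(w)$ to $w'_j$. By definition of $b_j$, each step adds exactly one to $\tr((\Id+G)^{-1}G_{w'})+\gamma|w'|$. Therefore
\[
2m_1\le\log\det(\Id+G_{w'})+\gamma|w'|\le\log\det(\Id+G)+m_1+m_2\le7k_0+m_1 .
\]
So $m_1\le7k_0$, and the procedure stops. At the end, $|b(w')|\le14k_0$ and $b(w')$ has at most $13k_0$ nonzero coordinates. Round them up to obtain $b^*$. Then $|b^*|\le27k_0$, and $H_{b^*}\succeq H(G_{w'})$ by (i).
\end{proof}

The last lemma uses adaptive piecewise polynomial approximation, an idea of \citet{BS}.

\begin{lemma}\label{lem:radial}
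Let $K$ be radial, $G=G_{K,\lambda}$ and $\kappa=2r-d-1$. There is $b^*$ with $\Id+G\preceq C(\Id+\Gamma_{b^*})$ and
\[
|b^*|\le C+C\sum_{i\ge0}2^{id}\sum_{m\ge(\kappa-1)i-1}\log\det(\Id+2^{-m}G).
\]
The constants depend only on $d$ and $r$.
\end{lemma}
\begin{proof}
Write $K/(n\lambda)=\sum_hw_hK_h$, where $h$ runs over the integer powers of two and $K_h$ is a probability mixture of Gaussian kernels with bandwidths in $(h/2,h]$. Then $\sum_hw_h\le1/(n\lambda)$. Put $\omega(x)=\min(1,x^\kappa)$. Call an interval $I$, of cardinality $|I|$, \emph{active} if
\[
|I|\sum_hw_h\,\omega(h_I/h)>1 .
\]
Parents of active intervals are active, and singletons are not. Let $\mathfrak T$ consist of the root and the children of the active intervals. Its leaves are inactive and partition the sample. At a given level, activity is monotone in $h_I$. So the columns of the $\Phi_I$ with $I\in\mathfrak T$ form initial segments of the lists, and we let $b^*$ be their lengths.

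The ordering of the points has two consequences for any family of disjoint intervals.
\begin{itemize}
\item[(a)] At most $2^d$ of them share the same cube $\cu_I$ of positive side. Indeed, each contains two consecutive points in different children of that cube.
\item[(b)] At most two of them have points both inside and outside a given dyadic cube.
\end{itemize}

\emph{Step 1: domination.} Fix $h$ and $f$ with $\norm f_{K_h}\le1$. The spectral density of $K_h$ at $\xi$ is at most $Ch^de^{-h^2\norm\xi^2/16}$. Hence
\begin{equation}\label{eq:sob}
\sum_{j\le r}h^{2j-d}\int\norm{\nabla^jf}^2\le C .
\end{equation}
If $h_I\le h$, let $\Omega_I=\cu_I$, and let $p_I$ be a best uniform approximation to $f$ on $\Omega_I$ of degree less than $r$. If $h_I>h$, let $p_I=0$, and let $\Omega_I$ be the union of the dyadic cubes of side $h$ that contain a point of $I$. In both cases put $e_I=\sup_{\Omega_I}|f-p_I|$, which is zero if $h_I=0$. We claim that every family of disjoint intervals satisfies
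\begin{equation}\label{eq:err}
\sum_{I:\,h_I>0}e_I^2/\omega(h_I/h)\le C .
\end{equation}
For $h_I\le h$, the Bramble--Hilbert lemma gives $e_I^2\le Ch_I^{2r-d}\int_{\cu_I}\norm{\nabla^rf}^2$. By (a) and \eqref{eq:sob}, the intervals with $h_I=2^{-j}h$ contribute at most $C2^{-j}$. By (b), those with $h_I>h$ contribute at most $2\sum_{\cu}\sup_{\cu}f^2$, summed over the cubes of side $h$. This is at most $C$, by the Sobolev embedding and \eqref{eq:sob}. So \eqref{eq:err} holds.

Let $I'$ be a child of $I$. Then $\Omega_{I'}\subset\Omega_I$, so $|p_{I'}-p_I|\le e_I+e_{I'}$ on $\Omega_{I'}$. If $h_{I'}>h$, this difference is zero. By equivalence of norms on polynomials over a cube, its values at the points of $I'$ form a vector $\Phi_{I'}c_{I'}$ with $\norm{c_{I'}}\le C(e_I+e_{I'})$. For the root, $p_I$ itself has coefficients $c_I$ of norm at most $C$. Telescoping, and using \eqref{eq:err} at each level, we obtain
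\[
(f(Z_i))_{i\le n}=\sum_{I\in\mathfrak T}\Phi_Ic_I+\boldsymbol e,\qquad\sum_{I\in\mathfrak T}\norm{c_I}^2\le C\ell,
\]
where the entries of $\boldsymbol e$ on a leaf $I$ are bounded by $e_I$. For $v\in\R^n$ we have $v^\top[K_h]v=\sup_f(\sum_iv_if(Z_i))^2$. The Cauchy--Schwarz inequality and \eqref{eq:err} for the leaves give
\[
v^\top[K_h]v\le C\ell\sum_{I\in\mathfrak T}\norm{\Phi_I^\top v}^2+C\sum_{I\text{ leaf}}|I|\,\omega(h_I/h)\sum_{i\in I}v_i^2 .
\]
Multiply by $w_h$ and sum. As the leaves are inactive, $[K]/(n\lambda)\preceq C(\Gamma_{b^*}+\Id)$. The constant column of the root gives $[1]/(n\lambda)\preceq\Gamma_{b^*}$. This proves the first assertion.

\emph{Step 2: counting active intervals.} Put $W(x)=\sum_{h\le x}w_h$. An active interval has $h_I>0$ and $\sum_{i\ge0}2^{-\kappa i}|I|W(2^ih_I)>1$. So there are integers $i\ge0$ and $m\ge(\kappa-1)i-1$ with
\[
2^m\le|I|\,W(2^ih_I)<2^{m+1}.
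\]
Fix $(i,m)$ and let $\mathcal I$ be the family of such intervals. They are disjoint, since $|I|W(2^ih_I)$ at least doubles from child to parent. It remains to prove that $\#\mathcal I\le C2^{id}\log\det(\Id+2^{-m}G)$.

Let $0<\varepsilon\le1$. Let $\Theta$ be the diagonal matrix with entries $(\varepsilon/(|I|W(2^ih_I)))^{1/2}$ on each $I\in\mathcal I$ and zero elsewhere. Put $B=\Theta G\Theta$. As $\Theta^2\preceq2^{-m}\Id$, we have $\det(\Id+B)\le\det(\Id+2^{-m}G)$.

Order $\mathcal I$ by decreasing $h_I$. Then $\det(\Id+B)$ is the product, over $I\in\mathcal I$, of the determinants of the Schur complements at block $I$ given the earlier blocks. Schur complements are monotone. So the factor for $I$ does not increase if we replace $B$ by
\[
B'=\Theta\Bigl(\sum_{h\le2^ih_I}w_h[K_h]\Bigr)\Theta\preceq B .
\]
Let ``$<$'' denote the indices in the earlier blocks. The new complement is $\Id+E$, where $E\succeq0$ and
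\[
\tr E\ge\tr B'_{II}-\norm{B'_{I,<}}_F^2=\varepsilon-\norm{B'_{I,<}}_F^2 .
\]
For $x\in I$ and $y$ in an earlier block $I'$, monotonicity of $W$ gives
\[
(B'_{xy})^2\le\frac{\varepsilon^2}{|I||I'|}\exp\bigl(-2\norm{Z_x-Z_y}^2/(2^ih_I)^2\bigr).
\]
By (a) and (b), a dyadic cube of side $h_I$ contains points of at most $2^d+2$ earlier blocks. Summing over these cubes gives $\norm{B'_{I,<}}_F^2\le C\varepsilon^22^{id}$. With $\varepsilon=c2^{-id}$, each factor is at least $1+\tr E\ge1+\varepsilon/2$. This gives the bound on $\#\mathcal I$.
\end{proof}

\end{document}
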